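# Exact Snakes and Pulses in the Cubic-Quintic Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snakes are dissipative solitons whose position oscillates in time. For the cubic-quintic complex Ginzburg–Landau equation (CGLE) they have been obtained from simulations and from trial functions. We prove that they exist as solutions of the partial differential equation itself, for a nonempty open set of its seven coefficients with the signs used in optics.

For every $n\ge1$, the $n$-th sound mode of a wide, weakly dissipative pulse undergoes a Hopf bifurcation. Even $n$ gives a snake, and odd $n$ gives a pulsating soliton. We find the threshold, the period, the motion of the edges and the exact number of unstable eigenvalues at onset. The solutions have small oscillation amplitude and are linearly unstable. We also show that stable pulses in this regime have no Hopf bifurcation.

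## I. Introduction

The cubic-quintic CGLE is a basic model for pulses sustained by gain and loss, in mode-locked lasers and in convection. Simulations show localized solutions that pulsate, creep or erupt [1–3]. Mancas and Choudhury [4] proposed that pulsating solitons and snakes both arise through Hopf bifurcations. They inserted Gaussian trial functions into a Lagrangian and studied the resulting systems of three ordinary differential equations. That reduction has no error estimate, so it does not establish that the CGLE has such solutions.

Two groups of studies bear on this question. The first uses simulations or finite-dimensional approximations. Besides [4], it includes the study of creeping solitons in [3] and the moment equations of Tsoy and Akhmediev [5]. The moment equations have pulsating limit cycles, but their velocity variable always decays.

The second group perturbs the nonlinear Schrödinger (NLS) equation. The selection of a stationary pulse by a mass balance goes back to [6, 7]. The closest rigorous work is that of Kapitula and Sandstede [8], who analyzed the stability of pulses near the cubic NLS limit, including eigenvalues that leave the edge of the continuous spectrum. We know of no earlier existence proof for snakes.

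Our starting point is that a flat-top soliton traps sound waves. This idea is known for quantum droplets [9] and for planar cubic-quintic solitons [10]. An odd sound mode moves both edges of the soliton in the same direction. We show that dissipation can drive any one chosen mode across the imaginary axis, without resonance with the rest of the spectrum. The main result is Theorem 2.

Section II constructs the stationary pulses. Section III determines their spectrum and locates the Hopf points. Section IV constructs the periodic orbits and proves that they occupy an open parameter set. Sections V and VI give the results for pulsating solitons and snakes, and Section VII concludes. A matching argument is given in the Appendix.

## II. The Weakly Dissipative Formulation

In the notation of [4], the CGLE on the real line is
$$
A_t=\epsilon A+(b_1+ic_1)A_{xx}-(b_3-ic_3)|A|^2A-(b_5-ic_5)|A|^4A. \tag{1}
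$$
We keep the signs of Table I of [4]:
$$
\epsilon,\ b_3,\ c_5<0,\qquad b_1,\ b_5,\ c_1,\ c_3>0. \tag{2}
$$
Measure $|A|^2$, $t$ and $x$ in the units
$$
\rho_*=\frac{3c_3}{4|c_5|},\qquad t_*=\frac{16|c_5|}{3c_3^2},\qquad x_*=\sqrt{c_1t_*}. \tag{3}
$$
Then $(c_1,c_3,c_5)=(1,4,-3)$, and (1) can be written as
$$
A_t=i\big(A_{xx}+f(|A|^2)A\big)+\delta G(A),\qquad G(A)=bA_{xx}+g(|A|^2)A, \tag{4}
$$
$$
f(\rho)=4\rho-3\rho^2,\qquad g(\rho)=g_0+g_1(\rho-1)-\nu(\rho-1)^2 .
$$
The scaled coefficients are
$$
\epsilon=\delta(g_0-g_1-\nu),\quad b_1=\delta b,\quad b_3=-\delta(g_1+2\nu),\quad b_5=\delta\nu. \tag{5}
$$
We write $\mathbf g=(g_0,g_1,\nu,b)$ and $\langle U,V\rangle=\operatorname{Re}\int U\bar V\,dx$.

For $\delta=0$ and each $l>0$, there is a soliton $e^{i\omega t}Q(x)$ with
$$
\omega=\tanh^2 2l,\qquad Q^2=\rho=\frac{\omega}{1+\cosh(2\sqrt\omega\,x)/\cosh 2l},\qquad \int\rho\,dx=2l .
$$
For large $l$ it is a plateau of height one with edges near $\pm l$. The edge profile is
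$$
q(y)=\sqrt{R(y)},\qquad R(y)=(1+e^{2y})^{-1}.
$$

The symbol $\mathcal E$ denotes any quantity that is $O(e^{-cl})$ for some $c>0$, together with its derivatives of any fixed order in $l$ and in the spectral parameter $z$ used below. For example, $\rho(l+y)=R(y)+\mathcal E$ uniformly for $y\ge-l$.

We first fix the mode number $n$ and a compact set of pairs $\nu,b>0$. We then take $l$ large, $\delta$ small, and the oscillation amplitude $a$ small, in that order. Constants in $O(l^{-j})$ do not depend on $l$, $\delta$ or $a$. Constants in $O(\delta^j)$ and $O(a^j)$ may depend on $l$.

The explicit profile gives
$$
\int\rho^2=2l-1+\mathcal E,\qquad \int\rho^3=2l-\tfrac32+\mathcal E,\qquad \int Q'^2=\tfrac12+\mathcal E .
$$
The net gain of the soliton is therefore
$$
m(l,\mathbf g):=\langle G(Q),Q\rangle=2lg_0-g_1-\frac{\nu+b}{2}+\mathcal E. \tag{6}
$$

**Lemma 1.** *Given $l,g_1,\nu,b$ and small $|\delta|$, there is a value of $g_0$ for which (4) has a solution $e^{i\omega t}U_0(x)$, with $U_0=Q+O(\delta)$ in $H^2$, $U_0$ even, and $\langle U_0,iQ\rangle=0$. Both $U_0$ and $g_0$ are smooth in $(l,g_1,\nu,b,\delta)$. At $\delta=0$, $g_0$ is determined by $m=0$.*

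*Proof.* Put $\mathcal F(U)=i(U''+fU-\omega U)+\delta G(U)$. At $\delta=0$ its derivative at $Q$ is
$$
\mathcal L_0(u+iv)=L_-v-iL_+u,
$$
where
$$
L_-=-\partial^2+\omega-4\rho+3\rho^2,\qquad L_+=-\partial^2+\omega-12\rho+15\rho^2 .
$$
The kernels of $L_-$ and $L_+$ are spanned by $Q$ and $Q'$. On even functions, $\mathcal L_0$ thus has kernel $\mathbb R\,iQ$ and range $Q^\perp$.

Since $\partial_{g_0}m=2l\ne0$, the implicit function theorem solves the pair of conditions $\mathcal F(U)\in\mathbb RQ$ and $\langle G(U),U\rangle=0$ for $(U,g_0)$. The identity $\langle\mathcal F(U),U\rangle=\delta\langle G(U),U\rangle$ then forces $\mathcal F(U)=0$. ∎

## III. Framework for Investigation of the Linearized Equation

### A. The Hamiltonian limit and a balance law

Let $\mathcal L_\delta=\mathcal F'(U_0)$ and $F(\rho)=if(\rho)-i\omega+\delta g(\rho)$. The eigenvalue problem is
$$
\begin{aligned}
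\lambda p&=(i+\delta b)p''+\partial_\rho(\rho F)\,p+F_\rho U_0^2\,r,\\
\lambda r&=(-i+\delta b)r''+\overline{\partial_\rho(\rho F)}\,r+\overline{F_\rho U_0^2}\,p,
\end{aligned} \tag{7}
$$
with coefficients evaluated at $|U_0|^2$. For $\delta b>0$ the operator is sectorial, and its spectrum in $\operatorname{Re}\lambda>\epsilon$ consists of isolated eigenvalues of finite multiplicity.

Multiply the two equations by $\bar p$ and $\bar r$, integrate, and subtract the real parts. The coupling terms cancel, leaving the exact identity
$$
\operatorname{Re}\lambda\int(|p|^2-|r|^2)=\delta\int\Big[\eta(|U_0|^2)(|p|^2-|r|^2)-b(|p'|^2-|r'|^2)\Big], \tag{8}
$$
where
$$
\eta(\rho)=\partial_\rho(\rho g)=g_0+g_1-2g_1(1-\rho)-\nu(1-\rho)(1-3\rho).
$$
This is a form of the Krein signature calculation for dissipative perturbations [11].

At $\delta=0$ the mass $2l$ increases with $\omega$. Standard ground state theory [12] then gives three facts: $L_-\ge0$; all eigenvalues of $\mathcal L_0$ are imaginary; and the generalized kernel is spanned by $iQ,\ \partial_lQ,\ Q',\ ixQ$.

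For $\lambda=-i\Omega$ with $\Omega>0$, the functions $u=p+r$ and $v=p-r$ satisfy
$$
L_-v=\Omega u,\qquad L_+u=\Omega v. \tag{9}
$$
We call a nonzero real $H^2$ solution of (9) a *mode*. Every mode has $\int uv=\langle L_-v,v\rangle/\Omega>0$. Define
$$
\mathcal D(u,v)=\int\big[\eta(\rho)uv-bu'v'\big],\qquad \gamma=\frac{\mathcal D(u,v)}{\int uv}.
$$
The adjoint eigenvector is $(p,-r)$. Hence an isolated eigenvalue with a one-dimensional eigenspace is algebraically simple. It continues smoothly in $\delta$, and (8) gives
$$
\operatorname{Re}\lambda=\delta\gamma+O(\delta^2). \tag{10}
$$

### B. Modes of a wide pulse

**Lemma 2.** *There are $z_*>0$ and an odd analytic function $\Theta(k)=O(k^3)$ with the following property. For large $l$, the mode frequencies with $\Omega^2\le z_*$ are simple and are given by*
$$
\Omega_j=k_j\sqrt{4+k_j^2},\qquad k_jl-\Theta(k_j)=\frac{j\pi}{2}+\mathcal E,\qquad j=1,2,\dots \tag{11}
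$$
*The $j$-th mode is even for odd $j$ and odd for even $j$. Uniformly in $j$ and for bounded $\mathbf g\in\mathbb R^4$,*
$$
\gamma_j=g_0+\Big(1-\frac1l\Big)g_1-\frac{\nu+3b}{2l}-bk_j^2+O(k_j^2/l). \tag{12}
$$
*For fixed $j$, the derivative at constant $\mathbf g$ is*
$$
\partial_l\gamma_j=\frac{2g_1+\nu+3b}{2l^2}+O(l^{-3}), \tag{13}
$$
*and the mode can be normalized so that $u=-Q'+O(1/l)$ uniformly on $x\ge0$.*

The proof is in the Appendix. We next show that all the remaining modes are damped.

**Lemma 3.** *Let $\mathbf g$ be bounded, with $g_0+g_1\le C/l$, $b\ge c$ and $g(0)\le-c$ for fixed $c,C>0$. For large $l$, every mode with $\Omega^2\ge z_*$ has $\mathcal D<0$.*

*Proof.* We first show that a single edge has no modes. That is, (9) with $(\omega,\rho)$ replaced by $(1,R)$ has no nonzero $H^2(\mathbb R)$ solution with $\Omega>0$. We adapt the positivity argument of Collot, Germain and Pacherie [13].

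At $-\infty$ the characteristic exponents are $\pm ik$ and $\pm\kappa$, where $\kappa^2=4+k^2$ and $k\kappa=\Omega$. By Levinson's theorem, a square integrable solution is asymptotic to a nonzero multiple of $(u,v)=e^{\kappa y}(\kappa^2,-\Omega)$. We may thus assume $u>0>v$ near $-\infty$. With $s=-q'>0$,
$$
\big(q^2(v/q)'\big)'=-\Omega qu,\qquad \big(s^2(u/s)'\big)'=-\Omega sv .
$$
Both bracketed expressions vanish at $-\infty$. As long as $u>0>v$, the ratio $v/q$ decreases and $u/s$ increases, so these signs persist on $\mathbb R$. Then $qv'-q'v$ decreases strictly from zero. It must also tend to zero at $+\infty$, a contradiction.

Now suppose that $l\to\infty$ along a sequence of modes with $\|u\|^2+\|v\|^2=1$, $\Omega^2\ge z_*$ and $\mathcal D\ge0$. Equation (9) gives $2\int u'v'=\Omega+O(1)$. Hence $\Omega$ is bounded, and $(u,v)$ is bounded in $H^2$. Any weak limit at either edge solves the single-edge problem and so vanishes. Thus $u,v\to0$ in $H^1$ on every fixed neighborhood of $\pm l$.

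Use cutoffs that vary only on $|x\mp l|\le1$ to split $(u,v)$ into a plateau part $(u_1,v_1)$ and an exterior part $(u_2,v_2)$. Up to errors that are $o(1)$ in $L^2$,
$$
-v_1''=\Omega u_1,\qquad (-\partial^2+1+\Omega)(u_2-v_2)=0 .
$$
Consequently
$$
\mathcal D=\frac{g_0+g_1}{\Omega}\|v_1'\|^2-b\Omega\|u_1\|^2+g(0)\|u_2\|^2-b\|u_2'\|^2+o(1).
$$
So $\mathcal D\ge0$ forces $\|u\|\to0$. Then $\Omega\|v\|^2=\langle u,L_+v\rangle\to0$, contradicting the normalization. ∎

### C. The spectrum with dissipation

The essential spectrum approaches the imaginary axis as $\delta\to0$. The next lemma excludes unstable eigenvalues emerging from it.

**Lemma 4.** *Fix $l$. Let $\delta\to0^+$, with $\mathbf g$ tending to a limit that has $b>0$ and $g(0)<0$. Any sequence of eigenvalues with $\operatorname{Re}\lambda\ge0\ge\operatorname{Im}\lambda$ has a subsequence converging either to $0$, or to $-i\Omega$ where $\Omega$ has a mode with $\mathcal D\ge0$.*

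*Proof.* Normalize $\|p\|^2+\|r\|^2=1$. Pairing (7) with $\bar p$ and $\bar r$ gives $\operatorname{Re}\lambda\le C$ and
$$
\|p'\|^2=|\operatorname{Im}\lambda|\,\|p\|^2+O(1),\qquad \|r'\|^2+|\operatorname{Im}\lambda|\,\|r\|^2=O(\|r\|).
$$
If $|\operatorname{Im}\lambda|\to\infty$, then $r\to0$ in $H^1$ and $\|p'\|\to\infty$, which contradicts (8). We may therefore assume that $\lambda\to\lambda_0$ and that $(p,r)\rightharpoonup(p_0,r_0)$ in $H^2$.

The second equation of (7) expresses $(-\partial^2+\omega+i\lambda)r$ as a sum of spatially localized terms and $O(\delta)$ terms. Since $\operatorname{Re}(i\lambda)\ge0$, it follows that $r\to r_0$ strongly in $H^2$. Pass to a subsequence on which $\|p-p_0\|^2\to d$.

Suppose $\lambda_0\ne0$. Either $(p_0,r_0)=0$ and $d=1$, or $(p_0,r_0)$ is an eigenvector of $\mathcal L_0$, in which case $\|p_0\|>\|r_0\|$. In both cases the left side of (8) is eventually nonnegative. Divide by $\delta$ and use $\eta(0)=g(0)$ and weak lower semicontinuity:
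$$
\int\Big[\eta(\rho)(|p_0|^2-|r_0|^2)-b(|p_0'|^2-|r_0'|^2)\Big]\ge|g(0)|\,d .
$$
This rules out $(p_0,r_0)=0$. The left side is the sum of the values of $\mathcal D$ on the real and imaginary parts of $(p_0+r_0,\,p_0-r_0)$. One of these parts is the required mode. ∎

Four eigenvalues lie near zero, two of each parity. Two are exactly zero, with eigenvectors $iU_0$ and $U_0'$. To find the others, use
$$
\mathcal L_\delta\,\partial_lU_0=i(\partial_l\omega)U_0-\delta(\partial_lg_0)U_0,\qquad
\mathcal L_\delta(ixU_0)=-2U_0'+2\delta b\,iU_0' .
$$
Apply the Riesz projection of this group of eigenvalues, and pass to the one-dimensional quotients by $iU_0$ and $U_0'$. At $\delta=0$, coordinates on these quotients are $\langle\cdot,Q\rangle$ and $\langle\cdot,iQ'\rangle$. Both functionals annihilate the range of $\mathcal L_0$, so the projection does not change them. Since $\langle\partial_lQ,Q\rangle=1$, $\langle xQ,Q'\rangle=-l$ and $2l\,\partial_lg_0=-\partial_lm$, the remaining two eigenvalues are the real numbers
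$$
\lambda_{\rm e}=\delta\,\partial_lm+O(\delta^2),\qquad \lambda_{\rm o}=-\frac{2\delta b\|Q'\|^2}{l}+O(\delta^2). \tag{14}
$$

### D. Hopf bifurcations

As in [4], the control parameter is $b_3$.

**Proposition 1.** *Fix $n\ge1$ and $\nu,b>0$. For large $l$ and small $\delta>0$, there are values*
$$
g_0=\frac{\nu+b}{4l}+O(l^{-2}),\qquad g_1=\frac{\nu+5b}{4l-2}+\frac{bn^2\pi^2}{4l^2}+O(l^{-3}) \tag{15}
$$
*for which (2) holds and the spectrum of $\mathcal L_\delta$ in $\operatorname{Re}\lambda\ge0$ consists exactly of:*

- *the two zero eigenvalues due to phase and translation symmetry;*
- *one simple pair $\pm i\Sigma_0$, with $\Sigma_0=\Omega_n+O(\delta)$;*
- *one simple positive eigenvalue, and $n-1$ simple complex pairs with positive real part.*

*When $b_3$ alone is varied, the pulse persists, and the critical eigenvalue $\lambda_n$ satisfies*
$$
\frac{d\operatorname{Re}\lambda_n}{db_3}=\frac{4b}{\nu+b}+O(1/l)>0. \tag{16}
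$$

*Proof.* By (6) and (12), the linear equations $m=\gamma_n=0$ have a unique solution $(g_0,g_1)$, and it satisfies (15). The signs (2) follow from (5).

The function $\operatorname{Re}\lambda_n/\delta$ is smooth up to $\delta=0$, where it equals $\gamma_n$. Along the pulses of Lemma 1 with $l$ fixed, its $g_1$-derivative is $1+O(1/l)$. An $O(\delta)$ change of $g_1$ therefore makes it vanish.

For the other modes of Lemma 2,
$$
\gamma_j=\gamma_j-\gamma_n=-b(k_j^2-k_n^2)+O\big((k_j^2+k_n^2)/l\big).
$$
By (11), $|k_j^2-k_n^2|\ge c(k_j^2+k_n^2)$ for $j\ne n$, with $c>0$ depending only on $n$. Thus $\gamma_j>0$ for $j<n$, and $\gamma_j<0$ for $j>n$. Also $\partial_lm=2g_0+\mathcal E>0$. Lemmas 3 and 4, with (10) and (14), now give the stated spectrum.

Varying $b_3$ alone means varying $g_1$ with $g_0-g_1$, $\nu$ and $b$ fixed. Because $\partial_lm\ne0$, this constraint determines $l$ as a smooth function of $g_1$ along the family of Lemma 1, up to $\delta=0$. At $\delta=0$, (6) gives
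$$
\frac{dl}{dg_1}=-\frac{2l-1+\mathcal E}{2g_0+\mathcal E}=-\frac{4l^2}{\nu+b}\big(1+O(1/l)\big).
$$
By (12) and (13),
$$
\frac{d\gamma_n}{dg_1}=2-\frac{2(\nu+3b)}{\nu+b}+O(1/l)=-\frac{4b}{\nu+b}+O(1/l).
$$
Since $db_3=-\delta\,dg_1$, this proves (16). ∎

## IV. Analysis of Periodic Orbits

### A. Construction

Write $A=e^{i\mu t}U(x,\tau)$, where $\tau=\Sigma t$ and $U$ is $2\pi$-periodic in $\tau$. Then
$$
\Sigma U_\tau=i\big(U_{xx}+f(|U|^2)U-\mu U\big)+\delta G(U). \tag{17}
$$
We impose the symmetry
$$
U(-x,\tau)=U(x,\tau)\quad(n\text{ odd}),\qquad U(-x,\tau+\pi)=U(x,\tau)\quad(n\text{ even}). \tag{18}
$$
Let $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ be the $\tau$-average of $\langle\cdot,\cdot\rangle$. Normalize the $n$-th mode by $\int uv=1$, and set
$$
h=u\cos\tau-iv\sin\tau,\qquad\text{so that}\quad\langle\!\langle h,ih_\tau\rangle\!\rangle=1 .
$$
Let $h_\delta=h+O(\delta)$ solve $\Sigma_0\partial_\tau h_\delta=\mathcal L_\delta h_\delta$.

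**Proposition 2.** *From each point of Proposition 1 there bifurcates a smooth branch of solutions of (17) and (18), with $U=U_0+ah_\delta+O(a^2)$ in $C(\mathbb T;H^1)$. Along it, $b_3$, $\mu$ and $\Sigma$ are even functions of $a$, and the other coefficients of (1) are constant.*

*Proof.* We use the method of Crandall and Rabinowitz [14]. Equation (17) is a smooth equation from
$$
H^1(\mathbb T;L^2)\cap L^2(\mathbb T;H^2)\subset C(\mathbb T;H^1)
$$
to $L^2(\mathbb T;L^2)$, and it respects (18). Substitute
$$
U=U_0(b_3)+a(h_\delta+\zeta),\qquad \mu=\omega(b_3)+a\tilde\mu,
$$
where $\zeta$ is orthogonal to $iQ$, $ih$ and $ih_\tau$. Fix the phase of $U_0(b_3)$ by orthogonality to $iQ$. Divide by $a$, and linearize in $(\zeta,\tilde\mu,\Sigma,b_3)$ at $a=0$. The linearization splits into Fourier harmonics.

*Harmonics $|j|\ge2$.* Proposition 1 places $ij\Sigma_0$ in the resolvent set. Sectoriality gives the required bound, uniformly in $j$.

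*Harmonic $0$.* By (18) this component is even in $x$, which removes the translation mode. On even functions, zero is an algebraically simple eigenvalue with eigenvector $iU_0$. Hence $(\zeta,\tilde\mu)\mapsto\mathcal L_\delta\zeta-i\tilde\mu U_0$ is invertible.

*Harmonics $\pm1$.* The orthogonality conditions remove the kernel. The component along the critical eigenvector is $\lambda_n'(b_3)\Delta b_3+i\Delta\Sigma$. By (16), this is an invertible real-linear function of $(\Delta b_3,\Delta\Sigma)$.

The implicit function theorem gives the branch. Uniqueness and the symmetry $(a,\tau)\mapsto(-a,\tau+\pi)$ give evenness. ∎

### B. Nondegeneracy

The branch could still lie inside the Hopf hypersurface of parameter space. We now exclude this.

**Proposition 3.** *For each large $l$, apart from at most two values of $b/\nu$, we have $b_3''(0)\ne0$ for all small $\delta>0$.*

*Proof.* Write $\Omega=\Omega_n(l)$ and $\gamma=\gamma_n$. Pairing (17) with $U$ and with $iU_\tau$ shows that, for $\delta>0$,
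$$
M(U):=\langle\!\langle G(U),U\rangle\!\rangle=0,\qquad E(U):=\langle\!\langle G(U),iU_\tau\rangle\!\rangle=0. \tag{19}
$$

*Step 1: expansions at $\delta=0$.* We seek
$$
U=Q+ah+a^2U_2+a^3U_3,\qquad \mu=\omega+a^2\mu_2,\qquad \Sigma=\Omega+a^2\Sigma_2 \tag{20}
$$
solving (17) through order $a^2$, and in the first harmonic at order $a^3$. Here $U_2$ is even and has harmonics $0,\pm2$, while $U_3$ has harmonics $\pm1$. Both are orthogonal to $iQ$, $ih$ and $ih_\tau$.

For each $\mu_2$ there is exactly one such expansion. For existence, work in the class $U(x,-\tau)=\bar U(x,\tau)$, and multiply (17) by $i$ so that its linearization is symmetric. Harmonic $0$ is solved by inverting $L_+$ on even functions. Harmonics $\pm2$ are solvable because, by (11), $2\Omega$ is not the frequency of an even mode. In harmonics $\pm1$, the kernel within this class is spanned by $h$, and the one solvability condition determines $\Sigma_2$. The orthogonality conditions give uniqueness, also without the restriction to this class. All coefficients are smooth in $l$ and decay exponentially in $x$.

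Changing $\mu_2$ adds a multiple of $\partial_lQ$ to $U_2$. We can therefore select a reference expansion with $\langle\!\langle U,U\rangle\!\rangle=2l+O(a^4)$. On it,
$$
M=m+a^2B+O(a^4),\qquad E=a^2\gamma+a^4e+O(a^6),
$$
where $m,B,\gamma,e$ are linear in $\mathbf g$. Adding a third harmonic at order $a^3$, or any term of order $a^4$, does not change these four coefficients.

Every other expansion (20) is obtained from the reference one by substitutions $l\mapsto l+sa^2$ and $a\mapsto a+s'a^3$. If $m=\gamma=0$, these replace $B$ and $e$ by
$$
B+s\,\partial_lm\qquad\text{and}\qquad e+s\,\partial_l\gamma. \tag{21}
$$

*Step 2: a necessary condition for degeneracy.* Suppose $b_3''(0)=0$ along a sequence $\delta\to0$. The coefficients of (4) are then constant along each branch up to $O(a^4)$.

Solve the order $a^2$ part of (17), projecting harmonic $0$ onto $Q^\perp$. By the invertibility used in Lemma 1 and Step 1, this gives $U_2$ as an affine function of $\mu_2$ whose coefficients converge as $\delta\to0$. The order $a^2$ part of $M=0$ is then an affine equation for $\mu_2$, with limiting slope $\partial_lm/\partial_l\omega\neq0$. Thus $\mu_2$ and $U_2$ converge.

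Since $-i\Omega$ is a simple eigenvalue, $\Sigma_2$ and the first harmonic of $U_3$ converge as well. The limit is an expansion (20), and by (19) both quantities in (21) vanish on it. Hence
$$
\Delta:=e\,\partial_lm-B\,\partial_l\gamma=0 .
$$
The equations $m=\gamma=0$ make $(g_0,g_1)$ a linear function of $(\nu,b)\in\mathbb R^2$. So $\Delta$ is a quadratic form in $(\nu,b)$. It suffices to find one point, of any signs, where it is nonzero.

*Step 3: computation of $B$.* On the reference expansion, let $K$ and $P_j$ be the time averages of $\int|U_x|^2$ and $\int|U|^{2j}$. Put
$$
H=K-2P_2+P_3,\qquad I=\langle\!\langle iU_\tau,U\rangle\!\rangle=a^2+O(a^4).
$$
Pair the equation $i\Sigma U_\tau=-U_{xx}-fU+\mu U+O(a^3)$ with $xU_x+U/2$, $U$, $\partial_aU$ and $\partial_lU$. Up to $O(a^3)$, this gives
$$
K=P_2-P_3,\qquad K-4P_2+3P_3=\Sigma I-2l\mu,\qquad \partial_aH=\Sigma\,\partial_aI,\qquad \partial_lH=-2\mu .
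$$
The last two relations show that the $a^2$ coefficient of $H$ is $\Omega$, and that $\mu_2=-\partial_l\Omega/2$. By the first two, the $a^2$ coefficients of $P_2$, $P_3$ and $K$ are then
$$
-\Omega,\qquad -\Omega+\tfrac12l\,\partial_l\Omega,\qquad -\tfrac12l\,\partial_l\Omega .
$$
Since $M=g_0P_1+g_1(P_2-P_1)-\nu(P_1-2P_2+P_3)-bK$, we obtain
$$
B=-\Omega\Big(g_1+\frac{\nu+b}{2}\Big)+\frac{b-\nu}{2}\,\partial_l(l\Omega). \tag{22}
$$

*Step 4: a point where $\Delta\ne0$.* On $m=\gamma=0$, the expression $l\,\partial_lm$ is a linear form in $(\nu,b)$, equal to $(\nu+b)/2+O(1/l)$. Take $\nu=1$, and let $b=-1+O(1/l)$ be its zero.

At this point $g_0$ is exponentially small. By (6), so is $g_1+(\nu+b)/2$. Equation (11) gives
$$
l\Omega=n\pi+\frac{n^3\pi^3}{32l^2}+O(l^{-3}),
$$
and this expansion may be differentiated in $l$. Hence (22) and (13) yield
$$
B=\frac{n^3\pi^3}{16l^3}+O(l^{-4}),\qquad \partial_l\gamma=-\frac1{l^2}+O(l^{-3}).
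$$
Therefore $\Delta=-B\,\partial_l\gamma\ne0$. A nonzero quadratic form vanishes on at most two lines, which proves the proposition. ∎

## V. Results for the Pulsating Solitons

Put $\rho_0=|U_0|^2$. It equals $1/2$ at exactly two points $\pm l_0$, where $l_0=l+\mathcal E+O(\delta)$, and its slopes there are close to $\mp1/2$. We now rescale $a$ so that the mode has the normalization $u=-Q'+O(1/l)$ on $x\ge0$. Proposition 2 gives, uniformly in $x$ and $t$,
$$
|A|^2=\rho_0+2aQu\cos\Sigma t+O(a\delta)+O(a^2). \tag{23}
$$
For odd $n$ the function $u$ is even, and we obtain the following.

**Theorem 1.** *Let $n$ be odd and $\nu,b>0$. For large $l$ and small $\delta>0$, a branch of exact localized solutions of (4) bifurcates at (15). They are even in $x$, and for small $a>0$,*
$$
|A(x,t)|^2=\rho_0\big(|x|-a\cos\Sigma t\big)+O(a/l),\qquad \Sigma=\frac{n\pi}{l}+O(l^{-3}).
$$

The two edges move in opposite directions, so the width pulsates about a fixed center.

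## VI. Results for the Snake Solitons

**Theorem 2.** *Let $n\ge2$ be even, and let $(\nu,b)$ lie in a compact subset of $(0,\infty)^2$. For all sufficiently large $l$, and then all sufficiently small $\delta>0$, a branch of exact solutions*
$$
A=e^{i\mu t}U(x,\Sigma t)\in C(\mathbb R;H^1(\mathbb R))
$$
*of (4) bifurcates from the stationary pulse at (15). For small $a>0$ the following hold.*

*(i) The coefficients have the signs (2). The modulus is periodic, and*
$$
|A(-x,t+T/2)|=|A(x,t)|,\qquad T=\frac{2\pi}{\Sigma}=\frac{2l}{n}\big(1+O(l^{-2})\big).
$$

*(ii) Uniformly in $x$ and $t$,*
$$
|A(x,t)|^2=\rho_0\big(x-a\cos\Sigma t\big)+O(a/l).
$$
*In particular, the edges, defined by $|A|^2=1/2$, move together:*
$$
x_\pm(t)=\pm l_0+a\cos\Sigma t+O(a/l).
$$

*(iii) Apart from at most two values of $b/\nu$ for each $l$, these solutions persist under all small changes of the seven coefficients. Thus (1) has snakes for a nonempty open set of coefficients satisfying (2).*

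*(iv) The pulse at onset has exactly $2n-1$ eigenvalues with positive real part. The snakes have at least $2n-1$ Floquet multipliers outside the unit circle.*

*Proof.* Part (i) follows from Propositions 1 and 2, with (11) and (18).

For even $n$, both $u$ and $Q'$ are odd. Hence $2Qu=-\rho'+O(1/l)$ on the whole line, and (23) gives the first estimate in (ii). The edge estimate follows because the slope of $\rho_0$ at $\pm l_0$ is bounded away from zero.

For (iii), the pulse, the Hopf point and the branch were all obtained from the implicit function theorem. They therefore depend smoothly on $(\epsilon,b_1,b_5)$, and through (3) on $(c_1,c_3,c_5)$. Proposition 3 gives $\partial b_3/\partial a\ne0$ for small $a>0$. So $a$ and these six coefficients are local coordinates on the seven-dimensional parameter space.

The count in (iv) is Proposition 1. The period map of the linearization tends in operator norm to $\exp(2\pi\mathcal L_\delta/\Sigma_0)$ as $a\to0$, so its isolated multipliers outside the unit circle persist. ∎

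The position of the snake is measured here by its edges. The small term in (ii) is spread over the plateau and carries mass in the opposite direction, so the centroid of $|A|^2$ moves much less than the edges do.

**Effects of the system parameters.** Let $W=2lx_*$ be the width in the original variables. By (3), the period in those variables is
$$
T=\frac{4W}{n\,c_3}\sqrt{\frac{|c_5|}{3c_1}}\;\big(1+O(l^{-2})\big).
$$
At a given width, it increases with $|c_5|$ and decreases with $c_1$ and $c_3$. The dissipative coefficients set the thresholds (15). As $g_1$ increases at fixed $l$, with $g_0$ following the mass balance, the Hopf points occur in the order $n=1,2,3,\dots$, up to any prescribed $n$ if $l$ is large enough. Pulsating solitons and snakes therefore alternate.

**Stable pulses do not oscillate in this regime.** Fix $\nu,b>0$ and $g_1>-\nu$, so that the background is damped. Take $l$ large and $\delta$ small. By (6) and (14), $\lambda_{\rm e}$ has the sign of $g_1+(\nu+b)/2$ whenever that number is nonzero. A stable pulse thus requires $g_1\le-(\nu+b)/2$.

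For any fixed $g_1<0$, however, (12) gives $\gamma_j<0$ for all the modes of Lemma 2. Lemmas 3 and 4 then exclude every nonreal eigenvalue from $\operatorname{Re}\lambda\ge0$. A wide, weakly dissipative pulse therefore becomes unstable to changes of width before any Hopf bifurcation occurs.

## VII. Conclusions

We have proved that Hopf bifurcations create snakes in the full cubic-quintic CGLE, as Mancas and Choudhury proposed from a Gaussian approximation. The snakes are single pulses and exist on an open set of physically signed coefficients. They come in families indexed by the odd sound modes of the plateau, with explicit thresholds and periods.

The result does not cover the particular parameter values of [4], where the dissipation is strong, and it does not produce stable snakes. Section VI shows that stable snakes cannot arise by a local bifurcation from wide pulses in the limit studied here. Proving their existence at strong dissipation remains open.

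## Appendix: Proof of Lemma 2

Put $z=\Omega^2$, $w=\Omega u$ and $y=x-l$. Then (9) becomes
$$
L_-v=w,\qquad L_+w=zv, \tag{A1}
$$
which we treat as a first-order system for $Y=(v,v',w,w')$. For small $z$, define $k^2=\sqrt{4+z}-2$ and $\kappa^2=4+k^2$.

**1. A single edge.** Replace $(\omega,\rho)$ by $(1,R)$. For small complex $z$, the solutions decaying at $+\infty$ form a two-dimensional space, analytic in $z$. We label them linearly by a vector $\xi$ with two components. At $z=0$ the space is spanned by $(v,w)=(q,0)$ and $(yq,-2q')$.

At $-\infty$ the limiting system is $-v''=w$, $-w''+4w=zv$. Its solutions are
$$
v=\alpha\frac{\sin ky}{k}+\beta\cos ky+\sigma_+e^{\kappa y}+\sigma_-e^{-\kappa y}. \tag{A2}
$$
We use the conjugation lemma [15]. Suppose a linear system, analytic in a parameter, converges to a constant system at the rate $e^{\theta y}$ as $y\to-\infty$. Then, locally in the parameter, it is conjugate to that system on $y\le0$ by an analytic, boundedly invertible matrix $I+O(e^{\theta'y})$, for any $\theta'<\theta$.

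Here $\theta=2$, and we take $\theta'=1$. Each decaying solution thereby has coefficients $\alpha,\beta,\sigma_\pm$, linear in $\xi$ and analytic in $z$.

Neither solution at $z=0$ grows exponentially, so $\sigma_-=z\Lambda(\xi,z)$ with $\Lambda$ analytic. Let $\dot w=\partial_zw|_{z=0}$. Then $L_+\dot w=v$, and
$$
\dot w=\big(-4\Lambda(\xi,0)+o(1)\big)e^{-2y}\qquad(y\to-\infty),
$$
with the corresponding asymptotics for $\dot w'$. Since $L_+q'=0$ and $q'\sim-e^{2y}$, Green's formula gives
$$
\int vq'\,dy=-16\,\Lambda(\xi,0).
$$
Now $\int qq'=-1/2$, whereas $\int yqq'=0$ because $R'$ is even. So $\Lambda(\cdot,z)$ has a one-dimensional kernel, spanned by an analytic family $(v_z,w_z)$ with $(v_0,w_0)=(yq,-2q')$.

At $z=0$ this solution has $\alpha=1$ and $\beta=0$. Normalize $\alpha^2+k^2\beta^2=1$, and set $\tan\Theta=k\beta/\alpha$. Then $\Theta$ is odd and $O(k^3)$, and for $y\le0$,
$$
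v_z=\frac{\sin(ky+\Theta)}{k}+O(e^{y/2}),\qquad w_z=k\sin(ky+\Theta)+O(e^{y/2}). \tag{A3}
$$
The remainders are analytic in $z$ and may be differentiated in $y$.

**2. A finite pulse.** Let $0\le z\le z_*$, with $z_*$ small. On $y\ge-l$, the coefficients of (A1) differ from those of the edge by $\mathcal E$. By roughness of exponential dichotomies, the decaying solutions on $y\ge0$ differ from those of the edge by $\mathcal Ee^{-y/2}|\xi|$.

On $[-l,0]$, apply the same conjugation. The result is the constant system with an $\mathcal E$ perturbation. Prescribe the value $\sigma$ of the $e^{-\kappa y}$ component at $y=-l$. Take the other three components at $y=0$ from the decaying solution labeled $\xi$. The Green function of the constant system with these data is $O(l)$, and its $z$-derivatives grow at most polynomially in $l$. A Neumann series gives a unique solution, equal to the unperturbed one up to terms $\mathcal E$ that are linear in $(\xi,\sigma)$.

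Three conditions remain. One is continuity of the fourth component at $y=0$. The other two are the parity conditions at $y=-l$, namely $v'=w'=0$ or $v=w=0$.

Let $v_c$ denote the first two terms of (A2). That part has $w=k^2v$, while the exponential parts have $w=-\kappa^2v$. The three conditions are therefore equivalent to
$$
z\Lambda(\xi,z)=\mathcal E,\qquad \sigma=\mathcal E,\qquad v_c'(-l)=\mathcal E\ \text{ (even)}\quad\text{or}\quad v_c(-l)=\mathcal E\ \text{ (odd)}, \tag{A4}
$$
with right sides linear in $(\xi,\sigma)$. Choose a basis consisting of $(v_z,w_z)$ and a solution with $\Lambda=1$. Up to sign, the two determinants are
$$
z\cos(kl-\Theta)+\mathcal E,\qquad z\,\frac{\sin(kl-\Theta)}{k}+\mathcal E .
$$
Both vanish exactly at $z=0$, because $(Q,0)$ and $(xQ,-2Q')$ solve (A1) there. After division by $z$, the remainders are therefore still $\mathcal E$.

The quotients have no zeros for $0\le k\le1/l$. Their other zeros are simple and are given by (11), with the stated parities. A simple zero gives a one-dimensional eigenspace.

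At these zeros $z\ge l^{-2}$, so (A4) gives $\Lambda=\mathcal E$. On $y\ge-l$, the eigenfunction is thus
$$
(v,w)=(v_z,w_z)+\mathcal E\,e^{-\max(y,0)/2}.
$$
By (A3), $w_z=-2q'+O(k)$ uniformly in $y$. For fixed $j$, rescaling the mode so that $u$ equals this $w/2$ gives $u=-Q'+O(1/l)$ on $x\ge0$.

**3. The growth rates.** Integrate over $y\ge-l$, using (A3) and $\sin(2kl-2\Theta)=\mathcal E$. Up to terms $\mathcal E$,
$$
\int vw=\frac l2+J_0(z),\qquad -2\int(1-\rho)vw=J_1(z),
$$
$$
\int(1-\rho)(1-3\rho)vw=J_2(z),\qquad \int v'w'=\frac{k^2l}{2}+J_3(z).
$$
The functions $J_i$ are analytic and independent of $l$. We evaluate them at $z=0$, using $q''=(1-R)(1-3R)q$ and $\int q'^2=1/4$:
$$
J_0(0)=-\int yR'=0,\qquad J_1(0)=2\int y(1-R)R'=-\int_0^1s\ln\frac{s}{1-s}\,ds=-\frac12,
$$
$$
J_2(0)=-2\int yq'q''=\frac14,\qquad J_3(0)=-2\int(yq)'q''=\frac34 .
$$
Consequently
$$
\gamma_j=g_0+g_1+\frac{g_1J_1-\nu J_2-b\,(k_j^2l/2+J_3)}{l/2+J_0}+\mathcal E,
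$$
with the $J_i$ evaluated at $z=\Omega_j^2$. Since $J_i(z)=J_i(0)+O(k^2)$, this is (12). For fixed $j$, (11) expresses $k_j$ as an analytic function of $1/l$ plus $\mathcal E$. Differentiating in $l$ gives (13). ∎
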